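\documentclass{article}
\usepackage{amssymb, amsthm, amsmath, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Red}{\widehat{Red}}
\newcommand{\Ab}{\widehat{Ab}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Bott Periodicity for Limits of the Diagonal Subgroup in $SL_n(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the homotopy type of the Chabauty compactification of the space of Cartan subgroups of $SL_n(\R)$ in a range of degrees that grows with $n$: it is that of $BO$. In the same range, the limits of the diagonal group have the homotopy type of the space of \emph{all} connected abelian subgroups of dimension $n-1$ with real spectrum, although there is no retraction onto the limits when $n\geq 9$. For the complex variety of reductions the answer is $BU$.
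\end{abstract}

The conjugates of the positive diagonal subgroup of $SL_n(\R)$ parametrize the maximal flats of the symmetric space. Their closure in the Chabauty topology is a compact space $\Red(n)$, whose points are called \emph{conjugacy limits}. It lies in the space $\Ab(n)$ of closed connected abelian subgroups of dimension $n-1$ with real spectrum (see \cite{Haettel}). The exponential is a homeomorphism from the traceless matrices with real spectrum onto a closed subset of $SL_n(\R)$. So we may pass to Lie algebras, and regard both spaces as compact semialgebraic subsets of the Grassmannian of $(n-1)$-planes in $\mathfrak{sl}_n$. Over $\C$, with no condition on the spectrum, the same definitions give the varieties of Iliev and Manivel \cite{IM}, who call $\Red(n)$ the \emph{variety of reductions}.

The two spaces agree for $n\leq 4$ by \cite{Haettel}, \cite{IM}. Leitner \cite{Leitner} shows that they differ for $n\geq5$, and that the conjugacy classes of limits have quadratically many moduli. The dimension of $\Red(n)$ is $n^2-n$, while that of $\Ab(n)$ is cubic in $n$. Deciding which abelian algebras are limits amounts to recognizing a class of tensors of minimal border rank \cite{LM}. Haettel studies the topology of $\Red(3)$, and Iliev and Manivel compute the ranks of the Chow groups of $\Red(4)$; both rely on a list of the orbits. For general $n$, Leitner asks whether the spaces of limits and of abelian groups are connected, and whether the second retracts to the first.

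Recall that a map is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. Our main result is the following.

\begin{theorem}\label{main}
Let $k\geq1$ and $n\geq 10^5k^4$. Then the inclusion $\Red(n)\to\Ab(n)$ is $k$-connected, and so is the map $\Red(n)\to BO$ which classifies the tautological bundle. Over $\C$ the same holds with $BU$ in place of $BO$.
\end{theorem}

By Bott's theorem \cite{Bott}, the homotopy groups of the real space for $0<i<k$ are therefore
$$\begin{array}{c|cccccccc}
i \bmod 8 & 1&2&3&4&5&6&7&0\\ \hline
\pi_i(\Red(n)) & \Z/2&\Z/2&0&\Z&0&0&0&\Z
\end{array}$$
and in degrees below $k$ its mod $2$ cohomology is polynomial on the Stiefel--Whitney classes. Over $\C$, and for $k\geq3$, the variety of reductions is simply connected and $H^2(\Red(n);\Z)\cong\Z$ is generated by the hyperplane class. The exponential sequence then gives $\mathrm{Pic}\cong\Z\oplus H^1(\mathcal O)$. So for large $n$ the Picard group is torsion free and the Picard number is one, which bears on Question F of \cite{IM}.

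We also answer Leitner's questions for the spaces of subgroups with real spectrum. (In \cite{Leitner} they are phrased for the non-Hausdorff quotients by conjugacy, and no condition is put on the spectrum.)

\begin{theorem}\label{retract}
The spaces $\Red(n)$ and $\Ab(n)$ are path connected for all $n\geq2$. If $n\geq9$, there is no continuous retraction $\Ab(n)\to\Red(n)$.
\end{theorem}

To prove Theorem \ref{main} we push a $k$-dimensional family of algebras into the Borel orbits of dimension at most $k$. This is a homotopical form of an argument of Hirschowitz \cite{Hirschowitz} for algebraic cycles; see also Horrocks \cite{Horrocks} on fundamental groups. We then show that all abelian algebras with such small orbits are limits, apart from two exceptional families, which an explicit homotopy removes. The closest earlier result we know is the theorem of Hoyois, Jelisiejew, Nardin, Totaro and Yakerson \cite{HJNTY} that the Hilbert scheme of points of $\mathbb A^\infty$ is equivalent to a Grassmannian. There every algebra degenerates canonically to the square-zero algebra. Here there is a closed orbit for each partition of $n-1$.

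\section{A Construction of Conjugacy Limits}

In this section we give two ways to recognize a limit. Throughout, $\F$ is $\R$ or $\C$, and $M=\F^n$ has basis $e_i$ and dual basis $e_i^*$. Put
$$M_j=\spn{e_1,\dots,e_j},\qquad M^j=\spn{e_j^*,\dots,e_n^*}.$$
For a vector $v$ and a covector $u$, write $v\otimes u$ for the matrix $vu$, and let $E_{ij}=e_i\otimes e_j^*$. Products of subspaces, such as $AM_j$, denote linear spans. The \emph{mirror} of a matrix is its reflection in the antidiagonal. Taking mirrors preserves $\Red(n)$, $\Ab(n)$ and the upper triangular matrices. Note that $A\in\Red(n)$ if and only if $\F1\oplus A$ is a limit of conjugates of the full diagonal algebra.

\begin{defn}
A subspace $D\subset\mathfrak{sl}_n$ \emph{fits in dimension $s$} if $M=M'\oplus M''$ with $\dim M'=s$, $DM'\subset M'$ and $DM''=0$. A subspace of dimension $d$ is a \emph{partial limit} if it fits in dimension $d+1$ and its restriction to $M'$ lies in $\Red(d+1)$.
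\end{defn}

By the Krull--Schmidt theorem, the restriction does not depend on the decomposition, up to conjugacy. If $D$ fits in dimension $s$, it fits in every dimension from $s$ to $n$. For $I\subset M$ and $L\subset M^*$, a basis adapted to $I$ and $L^\perp$ shows that subspaces of $I\otimes L$ fit in dimension
$$s(I,L)=\dim L+\dim(I\cap L^\perp).$$
This number grows by at most one if we adjoin a vector to $I$, or a covector to $L$. The same is true if we adjoin both $v$ and $u$, provided $Lv=0$, $uI=0$ and $u(v)\neq0$.

\begin{lem}\label{extend}
Let $D$ be a partial limit of dimension $d$, and let $z\notin D$ be a traceless matrix of the form
\begin{equation}\label{tangent}
z=v_1\otimes u_1+v_2\otimes u_2,\qquad Dv_i=0,\quad u_iD=0,\quad v_1\otimes u_2\in D.
\end{equation}
If $D+\F z$ fits in dimension $d+2$, then it is a partial limit.
\end{lem}

\begin{proof}
Projecting the $v_i$ and $u_i$ to the summand of dimension $d+2$ preserves \eqref{tangent}, so assume $n=d+2$. Consider the pairs $(v,u)$ with $Dv=0$ and $uD=0$. Since $D$ fits in dimension $n-1$, some of them have $u(v)\neq0$, and hence a dense set of them do. For such a pair $M=\ker u\oplus\F v$, and the restriction of $D$ to $\ker u$ is a limit. Thus $\F1+D+\F\,v\otimes u$ is a limit of conjugates of the diagonal algebra. Modulo $D$,
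$$(v_1+\epsilon v_2)\otimes(u_1+\epsilon^{-1}u_2)\equiv z+\epsilon\, v_2\otimes u_1 .$$
So $z$ is a limit modulo $D$ of such matrices $v\otimes u$, and $D+\F z\in\Red(n)$.
\end{proof}

\begin{cor}\label{cells}
Let $v_i\otimes u_i$ be a list of nonzero matrices with $u_i(v_j)=0$ for all $i,j$, whose span has dimension at most $n-1$. Suppose that for each $i>1$, either $v_i$ is in the span of the earlier vectors, or $u_i$ is in the span of the earlier covectors. Then the span of the list is a partial limit.
\end{cor}

\begin{proof}
Discard each matrix which lies in the span of the earlier ones. This does not change the spans $I$ and $L$ of the vectors and covectors seen so far. After $d$ terms we have $s(I,L)\leq d+1$. Start from $D=0$ and apply Lemma \ref{extend} with $v_2=0$ and $u_2=0$.
\end{proof}

The exceptional algebras will be those which lie almost entirely in one row or one column.

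\begin{defn}
A subspace of $\mathfrak{sl}_n$ of dimension $n-1$ is a \emph{$p$-row} if, in some basis, it consists of all matrices
$$\begin{pmatrix}0&\phi(a)&y\\0&0&T(a)\\0&0&0\end{pmatrix},\qquad a\in\F^{p-1},\ y\in\F^{n-p},$$
with diagonal blocks of sizes $1$, $p-1$, $n-p$, where $\phi$ and $T$ are linear. A pair $(\phi,T)$ is \emph{regular} if $\phi$ is invertible and $\phi(a)T(b)=\phi(b)T(a)$ for all $a,b$.
\end{defn}

\begin{prop}\label{row}
If a $p$-row $A$ lies in $\Red(n)$, then $(\phi,T)$ is a limit of regular pairs. The converse holds when $n\geq p(p+1)/2$.
\end{prop}

\begin{proof}
Let $C_\nu\to\F1\oplus A$ be conjugates of the diagonal algebra. After a small conjugation we may assume that an element of $C_\nu$ is determined by its first row. Send a matrix to the first and third blocks of its first row. On $\F1\oplus A$ this map is onto, and its kernel consists of the matrices $x(a)$ with $y=0$. So its kernel on $C_\nu$ has a linear parametrization $x_\nu(a)\to x(a)$. The first row of $x_\nu(a)$ is $(0,\phi_\nu(a),0)$, with $\phi_\nu$ invertible. Let $T_\nu(a)$ be its $(2,3)$ block. The $(1,3)$ block of $x_\nu(a)x_\nu(b)$ is $\phi_\nu(a)T_\nu(b)$. Hence $(\phi_\nu,T_\nu)$ is regular, and it converges to $(\phi,T)$.

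For the converse we may assume that $(\phi,T)$ is regular and $\phi$ is the identity. Then $\F1\oplus A$ is the regular representation of the algebra $\F\oplus\F^{p-1}\oplus\F^{n-p}$, whose only products not involving $\F$ are given by $\mu:S^2\F^{p-1}\to\F^{n-p}$, $\mu(a,b)=aT(b)$. As $n-p\geq p(p-1)/2$, we may perturb $\mu$ to be injective. The algebra is then the quotient of a polynomial ring by a monomial ideal.

Such an algebra is a limit of the algebra $\F^n$, by Hartshorne's distraction \cite{Hartshorne}. Indeed, take the $n$ points $\epsilon\alpha$, where $x^\alpha$ runs over the monomials outside the ideal. For these $\alpha$ the functions $\prod_i\prod_{0\leq l<\alpha_i}(x_i-l\epsilon)$ form a basis of the functions on the points, and for all other $\alpha$ they vanish there. As $\epsilon\to0$, the multiplication table tends to that of the monomials.
\end{proof}

For example, take $p=3$ and $\phi=0$, and let the four rows of $T(1,0)$ and $T(0,1)$ be independent. For a regular pair these rows span at most three dimensions. So this abelian $3$-row is not a limit, however large $n$ is.

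\section{Homotopies into Small Borel Orbits}

In this section we reduce questions about $\pi_k$ to algebras with large normalizers, and describe those algebras. Let $B$ be the group of invertible upper triangular matrices, with Lie algebra $\mathfrak b$.

\begin{defn}
Let $\Ab_k(n)$ be the compact set of $A\in\Ab(n)$ whose normalizer in $\mathfrak b$ has codimension at most $k$. Throughout we put $K=4k$.
\end{defn}

\begin{prop}\label{push}
Let $Z_0\subset Z\subset\Ab(n)$ be compact, semialgebraic and $B$-invariant, and let $i\leq k$. Every map $\sigma:(\mathbb D^i,\partial\mathbb D^i)\to(Z,Z_0)$ is homotopic, through maps of pairs, to a map into $Z\cap\Ab_k(n)$.
\end{prop}

\begin{proof}
Let $H\leq B$ be the subgroup with positive diagonal. It has a chain of subgroups $1=H_0\leq H_1\leq\dots\leq H$, where $H_l$ is generated by $H_{l-1}$ and a real one parameter group $h(t)$ normalizing $H_{l-1}$. Namely, use the groups $1+tE_{ab}$ (and $1+t\sqrt{-1}E_{ab}$ over $\C$) in order of decreasing $b-a>0$, and then the groups $\mathrm{diag}(1,\dots,t,\dots,1)$ with $t>0$.

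We show by induction that $\sigma$ may be moved into a compact semialgebraic $H_l$-invariant set $S\subset Z$ of real dimension at most $k$. For $l=0$, triangulate $(Z,Z_0)$ by \cite[Theorem 9.2.1]{BCR} and use cellular approximation. Given $S$ for $H_{l-1}$, let $\Gamma\subset[0,1]\times Z$ be the closure of
$$\{(1/t,\ h(t)\cdot A): t\geq1,\ A\in S\},$$
and let $\{0\}\times S'$ be its fiber over $0$. This fiber is the frontier of a semialgebraic set of dimension at most $k+1$, so $\dim S'\leq k$ by \cite[Proposition 2.8.13]{BCR}. The points of $S'$ are the limits of $h(t_\nu)\cdot A_\nu$ with $t_\nu\to\infty$ and $A_\nu\in S$. Hence $S'$ is invariant under $h$. It is also invariant under $H_{l-1}$, because each $h(t)\cdot S$ is.

Triangulate $\Gamma$ so that $\{0\}\times S'$ and $\Gamma\cap([0,1]\times Z_0)$ are subcomplexes. After barycentric subdivision, the open star of $\{0\}\times S'$ deformation retracts onto it, and this deformation preserves every subcomplex. By compactness the star contains the fiber over $1/t$ for large $t$. Move $\sigma$ to $h(t)\cdot\sigma$, lift it to this fiber, retract, and project to $Z$. This is a homotopy of pairs ending in $S'$, which completes the induction.

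At the last step, the $H$-orbit of each point of $S$ has real dimension at most $k$. The Lie algebra of $H$ spans $\mathfrak b$ over $\F$, so $S\subset\Ab_k(n)$.
\end{proof}

\begin{defn}
Given $\Sigma\subset\{1,\dots,n\}$, call the indices outside $\Sigma$ \emph{free}. A subspace is \emph{$\Sigma$-stable} if it is normalized by $E_{ij}$ whenever $i\leq j$ and at least one of $i,j$ is free.
\end{defn}

\begin{lem}\label{sigma}
Every $A\in\Ab_k(n)$ is conjugate under $B$ to a $\Sigma$-stable algebra with $|\Sigma|\leq K$.
\end{lem}

\begin{proof}
The normalizer of $A$ in $B$ is algebraic. Its identity component is the semidirect product of a unipotent group and a split torus, and the torus is conjugate under $B$ into the diagonal matrices \cite[\S\S10, 15]{Borel}. So we may assume its Lie algebra is $\mathfrak t_0\oplus\mathfrak u_0$. Here $\mathfrak t_0$ has codimension $k_1$ in the diagonal matrices, $\mathfrak u_0$ has codimension $k_2$ in the strictly upper triangular matrices $\mathfrak u$, and $k_1+k_2\leq k$.

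Let $\epsilon_i$ be the diagonal coordinates. The functionals $(\epsilon_i-\epsilon_j)-(\epsilon_{i'}-\epsilon_{j'})$ which vanish on $\mathfrak t_0$ span a space of dimension at most $k_1$. Choosing a basis among them, we see that they are all supported on a set $\Sigma_1$ of at most $4k_1$ indices. For $f\notin\Sigma_1$, the operator $\mathrm{ad}\,E_{ff}$ is then scalar on each weight space of $\mathfrak t_0$ in $\mathfrak{gl}_n$. So it preserves $A$ and $\mathfrak u_0$.

These operators have at most $k_2$ joint weights on $\mathfrak u/\mathfrak u_0$, and each weight involves at most two indices. Add these indices to $\Sigma_1$ to obtain $\Sigma$. If $i<j$ and one of them is free, then the weight of $E_{ij}$ does not occur in $\mathfrak u/\mathfrak u_0$. Hence $E_{ij}\in\mathfrak u_0$.
\end{proof}

\begin{lem}\label{shape}
Let $A\in\Ab(n)$ be $\Sigma$-stable, with at least three free indices. For free $f$ put $V_f=Ae_f$ and $W_f=e_f^*A$. Let $A_\Sigma$ be the space of elements of $A$ supported in $\Sigma\times\Sigma$. Then $A$ consists of nilpotent matrices, and
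\begin{enumerate}
\item $A=A_\Sigma+\sum_f V_f\otimes e_f^*+\sum_f e_f\otimes W_f$;
\item $AV_f=0$ and $W_fA=0$, and at least one of $V_f$, $W_f$ is zero;
\item $V_f=AM_f$ and $V_f\otimes M^f\subset A$; likewise $W_f=M^fA$ and $M_f\otimes W_f\subset A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in A$ and let $f<g$ be free. A joint eigencomponent of $[x,E_{fg}]\in A$ under $\mathrm{ad}\,E_{ff}$ and $\mathrm{ad}\,E_{gg}$ is $(x_{ff}-x_{gg})E_{fg}$. If it were nonzero, then $E_{fg}$ would lie in $A$ and fail to commute with $x$. So the free diagonal entries of $x$ are equal. Let $\tilde A=\{x-x_{ff}1:x\in A\}$. This is abelian. It is also $\Sigma$-stable, since $[x,E_{ij}]$ has at most two nonzero diagonal entries. We first prove 1--3 for $\tilde A$.

Decomposing under the operators $\mathrm{ad}\,E_{ff}$ gives 1. If $v\in V_f$ and $x\in\tilde A$, then $xv\otimes e_f^*=v\otimes e_f^*x$ by commutativity. Applying this to $e_f$ gives $xv=0$, and hence $v\otimes e_f^*x=0$. This and its mirror give 2. For $j<f$ we have $xe_j=[x,E_{jf}]e_f\in V_f$. For $j>f$ we have
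$$[v\otimes e_f^*,E_{fj}]=v\otimes e_j^*-e_j^*(v)E_{ff}\in\tilde A .$$
The $(f,f)$ entry vanishes, so $v\otimes e_j^*\in\tilde A$. This and its mirror give 3.

By 2 and 3, each $x\in\tilde A$ satisfies $x^2M_f=0$ and $M^fx^2=0$, so $x^4=0$. Thus $\tilde A$ is traceless, and $\tilde A=A$.
\end{proof}

The following consequences are invariant under $B$, so they hold without conjugating.

\begin{cor}\label{arms}
Let $A\in\Ab_k(n)$ with $n\geq K+3$.
\begin{enumerate}
\item If $AM_j\neq0$ and $j+K\leq n$, then $AM_j\otimes M^{j+K}\subset A$, $A(AM_j)=0$ and $AM\subset M_{j+K}$.
\item If $x_{ij}\neq0$ for some $x\in A$, then $\min(i,n+1-j)<K+\sqrt n$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume $A$ is $\Sigma$-stable. For 1, apply Lemma \ref{shape} to a free index $f\in[j,j+K]$. If 2 fails, choose also a free $g\in[i-K,i]$. Since $xe_j\otimes M^f\subset A$, we get $M^f\subset W_g$. Then $A$ contains $M_g\otimes M^f$, which has dimension at least $n$, a contradiction.
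\end{proof}

\section{Abelian Algebras with Small Orbits}

In this section we show that the only algebras in $\Ab_k(n)$ which can fail to be limits are $p$-rows and their mirrors. The part $A_\Sigma$ has bounded size but may be complicated. The idea is to build it using the many rank one matrices in the rest of $A$.

\begin{prop}\label{small}
Let $k\geq1$, $n\geq100K^4$ and $A\in\Ab_k(n)$. Then either $A\in\Red(n)$, or $A$ or its mirror is a $p$-row with $p\leq3K^2$.
\end{prop}

\begin{proof}
Assume $A$ is $\Sigma$-stable with $|\Sigma|\leq K$. By Lemma \ref{shape}, the $V_f$ increase with $f$ and the $W_f$ decrease. So the free indices fall into three consecutive groups: $\beta$ indices with $W_f\neq0$, then $\gamma$ \emph{unused} indices with $V_f=0$ and $W_f=0$, then $\alpha$ indices with $V_f\neq0$. Taking the mirror if necessary, assume $\alpha\geq\beta$. Put $N=K(K+1)$. Since $n-1\leq(\alpha+K)(\beta+K)$, we have $\alpha>N$.

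Let $f_0$ be the first free index with $V_{f_0}\neq0$, and fix $0\neq w\in V_{f_0}$. Let $f_1$ be the last free index. If $\beta>0$, let $g_0$ be the last free index with $W_{g_0}\neq0$.

\medskip
\noindent\emph{Case 1: $\gamma\geq N$.} Let $q$ be an unused index, so $A\subset M_{q-1}\otimes M^{q+1}$. Fix a covector $w^*$ with $w^*(w)=1$. Let $\mathfrak a\subset A$ be spanned by the matrices
\begin{equation}\label{sigmacols}
w\otimes e_j^*\quad(j\in\Sigma,\ j>f_0),\qquad\qquad e_g\otimes u\quad(g\text{ free},\ u\in W_g\text{ supported in }\Sigma).
\end{equation}
Choose a basis $\mathcal B$ of $(V_{f_0}\cap\spn{e_i:i\in\Sigma})+\F w$ consisting of $w$ and vectors killed by $w^*$. By Lemma \ref{shape}, $A_\Sigma$ lies in the span of the at most $N$ matrices
$$E_{ij}\quad(i,j\in\Sigma,\ i<q,\ j>f_0),\qquad\qquad v\otimes e_j^*\quad(v\in\mathcal B,\ j\in\Sigma,\ q<j<f_0).$$
Among these choose a maximal set $c_1,\dots,c_l$ which is independent modulo $\mathfrak a$. Put $\mathfrak c=\spn{c_1,\dots,c_l}$ and $A'=A\cap\mathfrak c$. Choose a set $G$ of $l-\dim A'$ free indices in $[f_0,f_1)$, and put $Y=\spn{e_f^*:f\in G}$. Let $P$ be spanned by $\mathfrak a$ and the matrices
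\begin{equation}\label{freecols}
v\otimes e_f^*\qquad(f\text{ free},\ v\in V_f,\ \text{with }w^*(v)=0\text{ if }f\in G).
\end{equation}
Separating the free columns from the others gives $A=P\oplus A'\oplus(w\otimes Y)$. So $\dim P=n-1-l$. Choose a surjection $\psi:\mathfrak c\to Y$ with kernel $A'$. Then
\begin{equation}\label{graph}
A_\delta=P\oplus\{c+\delta^{-1}w\otimes\psi(c):c\in\mathfrak c\}\longrightarrow A\qquad\text{as }\delta\to0,
\end{equation}
and it suffices to show that $A_\delta\in\Red(n)$.

First, $P$ is a partial limit by Corollary \ref{cells}. To see this, list a basis of $V_{f_1}\otimes e_{f_1}^*$, then the rest of \eqref{freecols}, then the two families \eqref{sigmacols}. Before the last family, all vectors lie in $V_{f_1}$. For $e_g\otimes u$, either $uM_{f_1}\neq0$ and so $e_g\in V_{f_1}$, or $u$ lies in $M^{f_1+1}$, which is spanned by earlier covectors.

Now add the matrices $z=c_t+w\otimes y$, with $y=\delta^{-1}\psi(c_t)$, one at a time. All vectors involved lie in $M_{q-1}$ and all covectors in $M^{q+1}$, so the annihilation conditions in \eqref{tangent} hold. If $c_t=E_{ij}$, take $v_1\otimes u_2=w\otimes e_j^*\in P$. If $c_t=v\otimes e_j^*$ with $w^*(v)=0$, take $v_1\otimes u_2=v\otimes y\in P$. If $c_t=w\otimes e_j^*$, then $z$ has rank one. Finally, the unused rows and columns of $A_\delta$ vanish, so each of its subspaces fits in dimension $n-\gamma\leq\dim P+1$. Thus Lemma \ref{extend} applies at every step, and $A_\delta\in\Red(n)$.

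\medskip
From now on $\gamma<N$, so $\alpha\geq(n-\gamma-K)/2\geq n/3$. If $\dim V_{f_0}\geq2$, then Lemma \ref{shape}(3) gives $n-1\geq2\alpha+\beta-2$. Since $n\leq\alpha+\beta+\gamma+K$, this forces $\alpha\leq\gamma+K+1$, which is false. Hence $V_{f_0}=\F w$. The same count shows that $\beta\leq\gamma+K+1$ if $\dim W_{g_0}\geq2$. So two cases remain.

\medskip
\noindent\emph{Case 2: $\beta\leq\gamma+K+1$.} Put $p=f_0-1$. Then $p\leq\beta+\gamma+K\leq3K^2$. By Lemma \ref{shape}, $AM\subset M_p$, $AM_p\subset\F w$, $Aw=0$ and $w\otimes M^{p+1}\subset A$. So $A$ is a $p$-row.

\medskip
\noindent\emph{Case 3: $\beta\geq2$ and $W_{g_0}$ is a line $\F u$.} The algebra $A$ contains $w\otimes M^{f_0}$ and $M_{g_0}\otimes u$. As $V_{f_0}$ and $W_{g_0}$ are lines and $\alpha,\beta\geq2$, it follows that $w\in M_{g_0}$ and $u\in M^{f_0}$. Change basis within the first $g_0$ coordinates and within the coordinates from $f_0$ on, so that $w=e_1$ and $u=e_n^*$. Let $O=\{j:g_0<j<f_0\}$ and $d=|O|\leq\gamma+K$. Put
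$$P_0=e_1\otimes M^{f_0}+M_{g_0}\otimes e_n^*,\qquad \mathfrak w=\spn{E_{1j},E_{jn}:j\in O}.$$
Then $\dim P_0=n-1-d$. By Lemma \ref{shape}, $A=P_0\oplus A'$, where $\dim A'=d$ and $A'\subset\mathfrak w\oplus\mathfrak k$. Here $\mathfrak k$ is the block with rows $2,\dots,g_0$ and columns $f_0,\dots,n-1$.

The projection of $A$ to $\mathfrak k$ has dimension at most $d$. So it is spanned by the projection of $A_\Sigma$ and at most $d$ matrices of rank one. After changing basis in the rows and columns of $\mathfrak k$, it lies in a sub-block $\mathfrak k_0$ with at most $K+d\leq2K^2$ rows and columns.

The bracket $\mathfrak w\times\mathfrak w\to\F E_{1n}$ is a symplectic form, and the projection of $A'$ to $\mathfrak w$ is isotropic because $A$ is abelian. Since $\Red(n)$ is closed, we may perturb $A'$ inside $\mathfrak w\oplus\mathfrak k_0$, and assume that it projects isomorphically onto a Lagrangian $\Lambda$ which is the graph of a nondegenerate symmetric form. After changing basis in the coordinates $O$, the space $\Lambda$ has a basis
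$$\ell_j=E_{1j}+\lambda_jE_{jn},\qquad j\in O,\quad\lambda_j\neq0 .$$

Choose a set $G$ of $\dim\mathfrak k_0\leq4K^4$ indices in $[f_0,n-1]$ which are not columns of $\mathfrak k_0$. This is possible since $\alpha\geq n/3$. Put $Y=\spn{e_f^*:f\in G}$, and let $P$ be spanned by the matrix units of $P_0$ other than $E_{1f}$, $f\in G$. Put $\mathfrak c=\Lambda\oplus\mathfrak k_0$, and choose a surjection $\psi:\mathfrak c\to Y$ with kernel $A'$. Then \eqref{graph} holds again.

By Corollary \ref{cells}, $P$ is a partial limit. The spans $I$ and $L$ of its vectors and covectors satisfy $s(I,L)=\dim P+1$. We obtain $A_\delta$ by adding matrices of the forms
$$e_1\otimes(e_j^*+y)+\lambda_je_j\otimes e_n^*\quad(j\in O),\qquad\text{and then}\qquad e_1\otimes y+E_{ij}\quad(E_{ij}\in\mathfrak k_0),$$
for various $y\in Y$. They satisfy \eqref{tangent}, with $v_1\otimes u_2$ equal to $E_{1n}$ and $E_{1j}$ respectively. A matrix of the first form adjoins the vector $e_j$ and the covector $e_j^*+y$. These pair to $1$ with each other and to $0$ with all earlier ones. A matrix of the second form adjoins only the covector $y$. So $s(I,L)$ grows by at most one at each step, and Lemma \ref{extend} gives $A_\delta\in\Red(n)$.
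\end{proof}

\section{The Stable Range: Homotopy Groups of $\Red(n)$}

In this section we prove Theorem \ref{main}. Assume $k\geq1$ and $n\geq10^5k^4$, and put $m=\lfloor n/10\rfloor$. Then $3K^2<m$ and $n-m\geq100K^4$.

\begin{defn}
Let $\mathcal Y$ be the set of $A\in\Ab(n)$ whose common kernel has dimension at least $m$, and for which $\dim AM\leq n-m$. Let $Q\subset\mathcal Y$ be the Grassmannian of $(n-1)$-planes in the upper right block $M_{\lfloor n/2\rfloor}\otimes M^{\lfloor n/2\rfloor+1}$.
\end{defn}

Both sets are compact, semialgebraic and $B$-invariant. A $p$-row with $p<m$ is not in $\mathcal Y$, and neither is its mirror. So Proposition \ref{small} gives
\begin{equation}\label{inside}
\mathcal Y\cap\Ab_k(n)\subset\Red(n).
\end{equation}
To reach $\mathcal Y$, we turn part of a long row into a second row.

\begin{lem}\label{turn}
The inclusion $\Ab_k(n)\to\Ab(n)$ is homotopic to a map into $\mathcal Y$, by a homotopy which keeps points of $\Red(n)$ in $\Red(n)$ and fixes points of $Q$.
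\end{lem}

\begin{proof}
Let $U$ be the open set of $A\in\Ab_k(n)$ with $AM_{2m}\neq0$, and let $A\in U$. By Corollary \ref{arms}, $A$ contains $AM_{4m}\otimes M^{5m}$. Since $2\dim M^{5m}>n$, the space $AM_{4m}$ is a line $\F w$. The same corollary gives $Aw=0$, $AM\subset M_{3m}$ and $w\otimes M^{3m}\subset A$. Put $J=\{3m+1,\dots,4m\}$. Then
$$A=A_0\oplus\spn{w\otimes e_j^*:j\in J},$$
where the rows and columns of $A_0$ indexed by $J$ vanish. Note that $w\otimes M^{4m+1}\subset A_0$.

For $j\in J$ put $\iota_j(w)=\sum_{i\leq3m}e_i^*(w)\,e^*_{i+j+m}\in M^{4m+1}$. These covectors are independent, being distinct shifts of a nonzero sequence. Let $r=4m$. For $0\leq\theta\leq\pi$, put $\theta_r=\min(\theta,\pi/2)$, and $\theta_j=\max(0,\theta-\pi/2)$ for $j\neq r$. Define
$$z_j=\cos\theta_j\; w\otimes e_j^*+\sin\theta_j\; e_r\otimes\iota_j(w),\qquad A(\theta)=A_0\oplus\spn{z_j:j\in J}.$$
The columns $J$ and the row $r$ show that $A(\theta)$ has dimension $n-1$. It does not change when $w$ is scaled, so it depends continuously on $(A,\theta)$. List the $z_j$ with $z_r$ first, and let $D$ be spanned by $A_0$ and those preceding $z_j$. Then $z_j$ satisfies \eqref{tangent} with
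$$v_1=w,\quad u_1=\cos\theta_j\,e_j^*,\quad v_2=\sin\theta_j\,e_r,\quad u_2=\iota_j(w),$$
because for $j\neq r$ we have $\sin\theta_j\cos\theta_r=0$. In particular $z_jD=Dz_j=0$. So $A(\theta)$ consists of commuting nilpotent matrices, and lies in $\Ab(n)$.

Suppose $A\in\Red(n)$. We claim that $A_0$, viewed on the coordinates outside $J$, lies in $\Red(n-m)$. A matrix on these coordinates which normalizes $A$ also normalizes $A_0$, so $A_0\in\Ab_k(n-m)$. Since $A_0$ contains $w\otimes M^{4m+1}$, it is not the mirror of a $p$-row with $p\leq3K^2$. By Proposition \ref{small} we may therefore assume it is such a $p$-row, with pair $(\phi,T)$. Its matrices with $a=0$ have codimension $p-1$, so they include a nonzero element of $w\otimes M^{4m+1}$. Hence the first basis vector of the $p$-row spans $\F w$. It follows that $A$ is also a $p$-row, whose pair is $(\phi,T)$ with $m$ zero columns added to $T$. By Proposition \ref{row} this pair is a limit of regular pairs. Deleting columns of $T$ preserves regularity, so the converse in Proposition \ref{row} proves the claim.

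Thus $A_0$ is a partial limit. Adding $z_j$ brings in only the coordinate $j$, so Lemma \ref{extend} shows that $A(\theta)\in\Red(n)$.

Let $U_1\subset U$ be the compact set of $A\in\Ab_k(n)$ which contain $v\otimes M^{2m}$ for some $v\neq0$. By Corollary \ref{arms}, $AM_m=0$ outside $U_1$. Choose a continuous $\chi:\Ab_k(n)\to[0,1]$, equal to $1$ on $U_1$, with support in $U$. Move $A\in U$ along $A(\theta)$ until $\theta=\pi\chi(A)$. The endpoint has image in $M_{4m}$. It kills $\spn{e_j:j\in J}$ if $A\in U_1$, and it kills $M_m$ otherwise. So it lies in $\mathcal Y$.

The mirror $U'$ of $U$ is disjoint from $U$, since $AM\subset M_{3m}$ on $U$. Use the mirror homotopy on $U'$, and leave all other points fixed. These other points already lie in $\mathcal Y$, and they include those of $Q$.
\end{proof}

\begin{prop}\label{pairs}
The inclusions of $\Red(n)$ and of $Q$ in $\Ab(n)$ are $k$-connected.
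\end{prop}

\begin{proof}
Let $Z_0$ be $\Red(n)$ or $Q$, and let $\sigma:(\mathbb D^i,\partial\mathbb D^i)\to(\Ab(n),Z_0)$ with $i\leq k$. We must move $\sigma$ into $Z_0$ through maps of pairs. Move it into $\Ab_k(n)$ by Proposition \ref{push}, and then into $\mathcal Y$ by Lemma \ref{turn}. Now apply Proposition \ref{push} to $(\mathcal Y,\mathcal Y\cap Z_0)$, to move it into $\mathcal Y\cap\Ab_k(n)$. If $Z_0=\Red(n)$, we are done by \eqref{inside}.

Suppose $Z_0=Q$, and let $A\in\mathcal Y\cap\Ab_k(n)$. If $AM_{m-K}\neq0$, then Corollary \ref{arms} puts the kernel of $A$ inside $M_{m-1}$, which is impossible. So the first $m-K$ columns of $A$ vanish, and likewise the last $m-K$ rows. Put $h=\lfloor n/300\rfloor\geq K+\sqrt n$. By Corollary \ref{arms}, $A$ lies in the space $\mathfrak h$ of matrices supported in the union of the first $h$ rows and the last $h$ columns. Let
$$\Omega=\spn{E_{ij}:\ h<i\leq m-K,\ \ h<n+1-j\leq m-K}.$$
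Then $\Omega\cap\mathfrak h=0$ and $A\Omega=\Omega A=\Omega^2=0$. Also $\dim\Omega\geq(0.09n)^2>2hn\geq\dim\mathfrak h$, so there is a linear injection $\Phi:\mathfrak h\to\Omega$. The maps
$$x\mapsto\cos\theta\; x+\sin\theta\;\Phi(x),\qquad 0\leq\theta\leq\pi/2,$$
are injective on $\mathfrak h$, and carry $A$ to spaces of commuting nilpotent matrices. Since $\Omega$ lies in the upper right block, they keep points of $Q$ in $Q$, and at $\theta=\pi/2$ they carry every such $A$ into $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement is part of Proposition \ref{pairs}. The space $Q$ is the Grassmannian of $(n-1)$-planes in a space of dimension $\lfloor n^2/4\rfloor$. So the composite $Q\to\Ab(n)\to BO$ is $(n-1)$-connected. For $i\leq k$ the first map is onto on $\pi_i$, and hence both maps are bijective on $\pi_i$. Therefore $\Red(n)\to\Ab(n)\to BO$ is $k$-connected. Over $\C$, replace $BO$ by $BU$.
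\end{proof}

Over $\R$ the generator of $\pi_1$ is easy to see. A quarter turn in a coordinate plane takes the diagonal algebra around a loop, and acts on it by a reflection. The tautological bundle is non-orientable along this loop. In particular $\Red(n)$ is not simply connected for any $n\geq2$, contrary to a statement in \cite{Haettel} for $n=3$.

\section{Connectedness and Retractions}

In this section we prove Theorem \ref{retract}, which does not need $n$ to be large.

The space $\Red(n)$ is semialgebraic and is the closure of a connected set, so it is path connected. We have $\Ab(2)=\Red(2)$. For $n\geq3$, Proposition \ref{push} with $k=0$ joins any point of $\Ab(n)$ to an algebra $A$ normalized by $\mathfrak b$. By Lemma \ref{shape} with $\Sigma=\emptyset$, we have $A=\sum_fV_f\otimes e_f^*$, where $V_f\subset V_n$ and $A^2=0$. Starting from the last column, Corollary \ref{cells} gives $A\in\Red(n)$. So $\Ab(n)$ is path connected.

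\begin{prop}\label{none}
If $n\geq9$, no continuous map $\rho:Q\to\Red(n)$ is the identity on $Q\cap\Red(n)$.
\end{prop}

\begin{proof}
First let $\F=\R$, and let $p_1$ be the rational Pontryagin class of the tautological bundle. We use two standard facts about real Grassmannians (see \cite{BorelH}). The group $H^4(Q;\Q)$ is spanned by $p_1$. On the Grassmannian of $2a$-planes in $\R^{2a+2b}$ we have $p_1^{ab}\neq0$, since its rational cohomology ring is that of the $a$-planes in $\C^{a+b}$ with degrees doubled.

Fix $n-7$ matrix units $E_{ij}$ with $i\leq4$ and $\lfloor n/2\rfloor<j<n-1$, and let $P$ be their span. For each $2$-plane $V\subset M_4$, the algebra
$$(M_4\otimes e_n^*)\oplus(V\otimes e_{n-1}^*)\oplus P$$
lies in $Q\cap\Red(n)$ by Corollary \ref{cells}. The class $p_1$ is nonzero on this family, and $\rho$ fixes the family. Hence $\rho^*p_1=p_1$ on $Q$.

Put $a=\lfloor(n-1)/2\rfloor$ and $b=\lfloor(\lfloor n^2/4\rfloor-n+1)/2\rfloor$. Then $p_1^{ab}\neq0$ on $Q$, and so $p_1^{ab}\neq0$ on $\Red(n)$. But for $n\geq9$ this class has degree
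$$4ab\geq(n-2)(\lfloor n^2/4\rfloor-n)\geq(n-2)(n+2)>n^2-n=\dim\Red(n),$$
a contradiction. Over $\C$ the same argument applies to $c_1$, whose power with exponent $\dim_\C Q>n^2-n$ is nonzero on $Q$.
\end{proof}

Since $Q\subset\Ab(n)$, Proposition \ref{none} finishes the proof of Theorem \ref{retract}. It also rules out a retraction from the larger space of all closed subgroups isomorphic to $\R^{n-1}$.

We do not know the best range in Theorem \ref{main}. The map $\Red(n)\to BO$ is not $n$-connected, because the $n$th Stiefel--Whitney class of the tautological bundle vanishes. Is its connectivity linear in $n$? In which degree do $\Red(n)$ and $\Ab(n)$ first differ? Is the fundamental group of the real space equal to $\Z/2$ for every $n\geq3$?

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BorelH} A. Borel, Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts, \emph{Ann. of Math.} 57 (1953), 115--207.

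\bibitem{Borel} A. Borel, \emph{Linear Algebraic Groups}, second edition, Springer, 1991.

\bibitem{Bott} R. Bott, The stable homotopy of the classical groups, \emph{Ann. of Math.} 70 (1959), 313--337.

\bibitem{Haettel} T. Haettel, Compactification de Chabauty de l'espace des sous-groupes de Cartan de $SL_n(\R)$, \emph{Math. Z.} 274 (2013); arXiv:1201.4274.

\bibitem{Hartshorne} R. Hartshorne, Connectedness of the Hilbert scheme, \emph{Publ. Math. IH\'ES} 29 (1966), 5--48.

\bibitem{Hirschowitz} A. Hirschowitz, Le groupe de Chow \'equivariant, \emph{C. R. Acad. Sci. Paris} 298 (1984), 87--89.

\bibitem{Horrocks} G. Horrocks, Fixed point schemes of additive group actions, \emph{Topology} 8 (1969), 233--242.

\bibitem{HJNTY} M. Hoyois, J. Jelisiejew, D. Nardin, B. Totaro and M. Yakerson, The Hilbert scheme of infinite affine space and algebraic K-theory, arXiv:2002.11439.

\bibitem{IM} A. Iliev and L. Manivel, Varieties of reductions for $\mathfrak{gl}_n$, arXiv:math/0501329.

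\bibitem{LM} J. M. Landsberg and M. Micha{\l}ek, Abelian tensors, \emph{J. Math. Pures Appl.} 108 (2017), 333--371.

\bibitem{Leitner} A. Leitner, Limits under conjugacy of the diagonal subgroup in $SL_n(\R)$, arXiv:1412.5523.

\end{thebibliography}

\end{document}
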